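\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\GP}{\mathrm{GP}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ham}{Ham}

\title{Unseen species, nested partitions, ultrametric spaces:\\
Iterated logarithms in the reconstruction of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

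\begin{document}
\maketitle

\begin{abstract}
A theorem of Valiant and Valiant states that a distribution with $k$ atoms can be learned up to relabelling from about $k/\log k$ samples. Likewise, the partition of $n$ individuals into species can be extrapolated to about $n\log n$ individuals. We determine what remains of this logarithmic gain when the individuals are classified by a tree.

For $h$ nested levels and $k$ leaves, the number of samples needed to reach a fixed small accuracy is of order $k/\log k$ if $h\le 2$, of order $k/\log\log k$ if $h=3$, and of order $k$ over the $(h-1)$-fold logarithm of $k$ for every $h\ge2$. The constants do not depend on $h$. The same iterated logarithm gives the range over which an exchangeable nested partition can be extrapolated.

We deduce a quantitative form of Gromov's reconstruction theorem. The minimax Gromov--Prokhorov risk of recovering a $k$-point ultrametric measure space of diameter at most one from $k$ samples is asymptotic to $1/(4\log^* k)$. Moreover, the genealogy of $m$ individuals in an arbitrary exchangeable coalescent can be predicted from that of $n$ of them if and only if $m/n$ is negligible compared with every iterated logarithm of $n$.
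\end{abstract}

\noindent\emph{MSC:} Primary 62G05, 60G09; secondary 62C20, 54E70.

\noindent\emph{Keywords:} Unseen species, nested partitions, exchangeable coalescents, ultrametric spaces, Gromov--Prokhorov distance, sample complexity.

\section{Introduction}

\subsection{Nested partitions and weighted trees}

This paper carries the results of \cite{VV11,OSW} on unseen species over to hierarchical classifications. A \emph{nested partition} of depth $h$ is a sequence of $h$ partitions of the same set, each finer than the previous one.

In ecology, such a sequence records the family, the genus and the species of each sampled individual. In population genetics, it records which individuals share an ancestor at each of $h$ times in the past. In both cases only a sample is observed, and one would like to recover the shape of the whole population, including the groups that the sample has missed. We model the population as follows. For $v,v'\in\N^h$, let $v\wedge v'\in\{0,\dots,h\}$ be the length of their longest common prefix.

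\begin{definition}
An \emph{$h$-tree} is a finitely supported function $x\colon\N^h\to\R_+$. The elements of $\N^h$ are called leaves. The \emph{mass} of $x$ is $|x|=\sum_v x_v$ and its \emph{size} is $s(x)=\#\{v:x_v>0\}$. A \emph{relabelling} is a bijection of $\N^h$ that preserves $\wedge$, and
\[
 d(x,y)=\min_{g}\sum_{v}|x_v-y_{g(v)}|,
\]
where the minimum is over all relabellings $g$.
\end{definition}

Thus a $0$-tree is a number, and for $1$-trees $d$ is the $\ell^1$ distance between the ranked sequences of masses. For larger $h$ it is a version of the iterated Kantorovich distance used by Vershik in the theory of filtrations \cite{Vershik}. Outputs of estimators are always regarded up to relabelling.

Let $\cP_h(k)$ be the set of $h$-trees of mass $1$ and size at most $k$. Given $p\in\cP_h(k)$, let $V_1,\dots,V_n$ be i.i.d.\ with law $p$. We observe the matrix $(V_i\wedge V_j)$, that is, a nested partition of $[n]=\{1,\dots,n\}$. The quantity of interest is the minimax risk
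\[
 R_h(n,k)=\inf_{\hat p}\sup_{p\in\cP_h(k)}\E\, d(\hat p,p),
\]
where $\hat p$ is a tree of mass $1$ computed, possibly at random, from the observation. The empirical distribution $p^n$ of the sample satisfies
\begin{equation}\label{eq:empirical}
 \E\sum_v|p^n_v-p_v|\le\sum_v\sqrt{p_v/n}\le\sqrt{k/n},
\end{equation}
so that $O(k)$ samples always suffice for a fixed accuracy.

\subsection{The case of a single level}

For $h=1$ one can do better. Valiant and Valiant \cite{VV11} discovered that order $k/\log k$ samples are necessary and sufficient. Han, Jiao and Weissman \cite{HJW} showed that $R_1(n,k)$ is of order $\sqrt{k/(n\log n)}$ in a range that includes $k/\log k\le n\le k$.

A companion question goes back to Fisher, Corbet and Williams \cite{Fisher}: how far can a sample of size $n$ be extrapolated? Good and Toulmin \cite{GT} predict the number of species in a sample of size $2n$. Size $n\log n$ is reached in \cite{OSW,VV16}, and this order is optimal \cite{OSW}. See \cite{JPW} for finite populations and \cite{RVZ} for several labelled populations.

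These results can be applied to each level of a tree separately. This gives the abundances of the genera and those of the species, but it does not say how the species are grouped into genera. Han, Jiao and Weissman \cite[Section 1]{HJW} place their theorem within the general question of inference up to a group of transformations, and a likelihood method for general groups is formulated in \cite{PJW}. For nested taxonomic data, Bayesian models have been developed, see \cite{RHD}. However, as far as we know, for no $h\ge2$ was the sample complexity located more precisely than between $k/\log k$ and $k$.

\subsection{Reconstruction of nested partitions}

\paragraph{Sample complexity.}
For $u\ge1$, let $\Log u=\max(1,\log u)$, and let $\Log^{(j)}$ be the $j$-th iterate of this function. We set
\[
 L_1(k)=\Log k,\qquad L_h(k)=\Log^{(h-1)}k\quad(h\ge2).
\]

\begin{theorem}\label{th:main}
There are absolute constants $c,C,k_0>0$ such that for all $h\ge1$, $n\ge1$ and $k\ge k_0$,
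\[
 c\,\rho\le R_h(n,k)\le C\rho^{1/8},\qquad\text{where }\rho=\min\Big(1,\frac{k}{nL_h(k)}\Big).
\]
\end{theorem}

In particular, as $k\to\infty$, consistent estimation is possible if and only if $nL_h(k)/k\to\infty$. For a fixed small accuracy and $h=1,2,3,4,\dots$, the number of samples required is of order
\[
 \frac{k}{\log k},\quad\frac{k}{\log k},\quad\frac{k}{\log\log k},\quad\frac{k}{\log\log\log k},\quad\dots
\]
The second level changes only the constant. Each further level takes one more logarithm of the gain.

\begin{remark}
The theorem is sharp in $k$ and $h$, but not in the accuracy: we do not determine the best exponent of $\rho$ for $h\ge2$. We make no claim about running time. The lower bound holds even if the leaves $V_i$ themselves are observed.
\end{remark}

\paragraph{Extrapolation.}
Let $\Pi$ be a random nested partition of $\N$ of depth $h$ whose law is invariant under finite permutations. Its restriction to $[m]$, with mass $1/m$ on each integer, defines a tree $p^m\in\cP_h(m)$. For $m\ge n$, let $E_h(n,m)$ be the minimax value of $\E\,d(\hat p,p^m)$, where $\hat p$ is computed from the restriction of $\Pi$ to $[n]$ and the supremum is over all such $\Pi$. No bound on the number of blocks is assumed.

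\begin{corollary}\label{cor:horizon}
There are absolute constants $c,C>0$ such that for all $h\ge1$ and $m\ge n\ge k_0$,
\[
 E_h(n,m)\le C\Big(\frac{m}{nL_h(n)}\Big)^{1/8},
\]
whereas $E_h(n,m)\ge c$ as soon as $m\ge CnL_h(n)$.
\end{corollary}

\subsection{Reconstruction of ultrametric spaces}

A genealogy in continuous time is an ultrametric space endowed with a probability measure. Gromov's reconstruction theorem \cite[Section $3\frac12$]{Gromov} says that a complete separable metric measure space is determined by the distances between infinitely many sampled points. We ask how well it is determined by $n$ points.

The error is measured in the Gromov--Prokhorov distance $d_{\GP}$ of \cite{GPW}. This is the infimum of the Prokhorov distance between the two measures, over all isometric embeddings of the two spaces in a common one. Let
\[
 R_{\GP}(n,k)=\inf_{\hat U}\sup_U\E\,d_{\GP}(\hat U,U).
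\]
Here $U$ ranges over the ultrametric probability spaces with at most $k$ points and diameter at most $1$, and $\hat U$ is any metric measure space computed from the distances between $n$ i.i.d.\ points of $U$. For $u\ge1$, let $\log^*u$ be the least $j\ge0$ such that $\Log^{(j)}u=1$.

\begin{theorem}\label{th:GP}
For $1\le n\le k$, put $H=\log^*k-\log^*(k/n)$. Then
\[
 R_{\GP}(n,k)=\frac{1+o(1)}{4H}\qquad\text{as }H\to\infty,
\]
and $R_{\GP}(n,k)\ge c/(H+1)$ whenever $k\ge k_0$, with $c>0$ absolute. In particular $R_{\GP}(k,k)\sim1/(4\log^*k)$.
\end{theorem}

By an \emph{exchangeable coalescent} we mean any right-continuous process of partitions of $\N$ that gets coarser with time and whose law is invariant under finite permutations. It need not be Markov, nor start from singletons. Let $U^m$ be the set $[m]$ with the uniform measure and the pseudo-distance given by the coalescence times truncated at $1$.

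\begin{corollary}\label{cor:coalescent}
Let $m=m(n)\ge n$. There are predictors $\hat U$, computed from the restriction to $[n]$, such that $\E\,d_{\GP}(\hat U,U^m)\to0$ uniformly over all exchangeable coalescents, if and only if $m=o(n\Log^{(j)}n)$ for every $j\ge1$.
\end{corollary}

\subsection{Outline}

Section~\ref{S:upper} proves the upper bound in Theorem~\ref{th:main}. A sparse pilot sample selects the heavy branches of the tree, which are estimated one by one. The light branches are estimated collectively, by a simulation with signed weights. This costs one exponential per level, except at the second level, where a multiscale procedure avoids the loss.

Section~\ref{S:lower} proves the lower bound. We hide one bit in a leaf by matching moments, and then use secret sharing to gain one exponential per level in the quality of the hiding.

Section~\ref{S:ultra} contains the proofs of Theorem~\ref{th:GP} and of the two corollaries. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

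\section{Signed simulations and the upper bound}\label{S:upper}

We construct the estimator by induction on the depth, in a Poisson model. After recalling some formulas for $d$, we introduce two elementary operations in Section~\ref{SS:sim}. The induction step is in Section~\ref{SS:step}, and its ingredients are built in Section~\ref{SS:sketch}.

\subsection{Formulas for the distance}

The \emph{branches} of an $h$-tree $x$ are the $(h-1)$-trees $x_i=x(i,\cdot)$. If all branches of index larger than $I$ vanish in both $x$ and $y$, then
\begin{equation}\label{eq:matching}
 d(x,y)=\min_\sigma\sum_{i\le I}d(x_i,y_{\sigma(i)}),
\end{equation}
where $\sigma$ ranges over the permutations of $[I]$. Indeed, a relabelling permutes the branches and relabels each of them. Nothing is gained by using indices larger than $I$, since $d(x_i,y_j)\le|x_i|+|y_j|$.

For a finitely supported signed measure $\nu$ on $(h-1)$-trees, let $\|\nu\|_*$ be the supremum of $\int f\,d\nu$ over the $1$-Lipschitz functions $f$ with $f(0)=0$. Put $[x]=\sum_{i:x_i\ne0}\delta_{x_i}$. By Birkhoff's theorem, \eqref{eq:matching} is a transportation cost, so Kantorovich--Rubinstein duality gives
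\begin{equation}\label{eq:dual}
 d(x,y)=\big\|[x]-[y]\big\|_*.
\end{equation}
For $1$-trees the monotone matching is optimal. Hence, with $F_x(u)=\#\{v:x_v>u\}$,
\begin{equation}\label{eq:sorted}
 d(x,y)=\|F_x-F_y\|_{L^1(\R_+)}.
\end{equation}

\subsection{Signed simulations}\label{SS:sim}

A \emph{sample of rate $r$} from a tree $x$ is a Poisson process on the leaves with intensity $rx$. It can be split at random into independent samples whose rates add up to $r$. All the procedures below use only the values of $\wedge$ between sampled points.

\begin{definition}
Let $Y'$ be a random variable whose law depends on $x$. A \emph{simulation} of $Y'$ with rate $r$ and cost $B$ is a pair $(W,Y)$, computed from a sample of rate $r$ and auxiliary randomness, such that $|W|\le B$ and
\[
 \E[Wf(Y)]=\E f(Y')
\]
for every $x$ and every bounded measurable $f$. We call $W$ the weight and $Y$ the output.
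\end{definition}

Simulations can be chained. Suppose that a procedure makes a bounded number of calls to simulations, each with a fresh sample, and that each call may depend on the previous outputs. Condition on all calls but the last, then on all but the last two, and so on. This shows that, with the product of the weights as weight, we obtain a simulation of the procedure run with the ideal variables. Rates add and costs multiply.

Signed weights of this kind are familiar from quasiprobability sampling \cite{PWB}. The next lemma combines the classical Poisson representation of the noncentral $\chi^2$ law with a deconvolution kernel as in \cite{SC}. Let $Z$ have density proportional to $(\sin(z/4)/z)^4$. It has finite variance, and its characteristic function $\chi$ is even, of class $C^1$ and supported in $[-1,1]$.

\begin{lemma}\label{lem:primitives}
Let $\tau\ge1$ and $0<r\le1$, and write $m=|x|$. Each of the following variables can be simulated with rate $r$ and cost $e^{C\tau/r}$.
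\begin{enumerate}
\item[\rm(i)] A \emph{weighing} of precision $\tau$, that is, the variable $(\sqrt m+Z/\sqrt\tau)^2$.
\item[\rm(ii)] A \emph{draw} of precision $\tau$. It fails with probability $\sin^2(\sqrt{\tau m})/(\tau m)$, read as $1$ if $m=0$, and otherwise returns a leaf with law $x/m$.
\end{enumerate}
In {\rm(ii)}, the output is a failure whenever the sample is empty.
\end{lemma}

\begin{proof}
Replacing $x$ by $rx$ and $\tau$ by $\tau/r$, and dividing the weighing by $r$, we may assume that $r=1$. Let $N$ be the number of sampled points and, given $N$, let $G$ have the Gamma law of shape $N+1/2$. Then
\[
 \E e^{-uG}=(1+u)^{-1/2}e^{-mu/(1+u)},
\]
so $\sqrt G$ is distributed as $|\sqrt m+g|$, where $g$ is a centred Gaussian variable of variance $1/2$.

(i) Let $\kappa$ be the even real function with Fourier transform $\hat\kappa(\xi)=\chi(\xi/\sqrt\tau)e^{\xi^2/4}$. Its convolution with the law of $g$ is the density of $Z/\sqrt\tau$. By the Cauchy--Schwarz inequality and Plancherel's identity,
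\[
 \|\kappa\|_1\le C(\|\hat\kappa\|_2+\|\hat\kappa'\|_2)\le e^{C\tau}.
\]
Let $S$ be independent with density $|\kappa|/\|\kappa\|_1$. We output $(\sqrt G+S)^2$ with weight $\|\kappa\|_1\operatorname{sign}\kappa(S)$. The function $a\mapsto\int f((a+u)^2)\kappa(u)\,du$ is even, so $\sqrt G$ may be replaced by $\sqrt m+g$ when taking expectations. This proves (i).

(ii) Let $\xi$ be the sum of two independent uniform variables on $[-\sqrt\tau,\sqrt\tau]$, independent of the rest, and put
\[
 \phi(N)=1-\E\big[e^{\xi^2/4}\cos(\xi\sqrt G)\,\big|\,N\big].
\]
Then $|\phi|\le1+e^\tau$ and
\[
 \E\phi(N)=1-\E\cos(\xi\sqrt m)=1-\frac{\sin^2\sqrt{\tau m}}{\tau m}.
\]
The case $m=0$ shows that $\phi(0)=0$. If $N=0$, we output a failure with weight $1$. Otherwise we toss a fair coin, and output either a uniformly chosen sampled point with weight $2\phi(N)$, or a failure with weight $2(1-\phi(N))$. Given $N\ge1$ the chosen point has law $x/m$, which proves (ii).
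\end{proof}

For the rest of this section we fix $0<\eps\le1/2$ and $0<\lambda\le\eps^{-2}$, and we set
\[
 w(x)=|x|+\lambda s(x),\qquad\tau_0=\frac1{\eps^3\lambda}\ge1,\qquad T=\frac1{\eps^8\lambda}\ge\eps^{-6}.
\]
Eventually $\lambda$ will be $n/k$. Note that $w$ is additive over branches. A weighing $\hat m$ of precision $\tau_0$ of a nonzero tree $x$ of mass $m$ satisfies
\begin{equation}\label{eq:weigh}
 \E|\hat m-m|\le C\big(\sqrt{m/\tau_0}+1/\tau_0\big)\le C\eps(m+\lambda)\le C\eps w(x).
\end{equation}

\subsection{Adding one level}\label{SS:step}

A simulation of large cost says little about a single tree. It becomes useful once it is summed over many branches.

\begin{definition}
A \emph{$B$-sketch} of $j$-trees is a simulation, with rate $1$ and cost $B$, of a random $j$-tree $Y_x$. We require that the output lies in a fixed set $\cZ$ of at most $B$ trees, each of mass at most $B$, and that it is $0$ whenever the sample is empty.
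\end{definition}

The following estimator is of minimum distance type, as are those of \cite{VV11,JPW}.

\begin{lemma}\label{lem:pool}
Given a $B$-sketch of $j$-trees, there is an estimator $\hat y$, based on a sample of rate $1$ from a $(j+1)$-tree $y$, such that
\[
 \E\,d(\hat y,y)\le2\sum_{i:y_i\ne0}\E\,d(Y_{y_i},y_i)+2B^3\sqrt{|y|}+1.
\]
\end{lemma}

\begin{proof}
Run the sketch independently on each branch, with weights $W_i$ and outputs $Y_i$, and put
\[
 \nu=\sum_iW_i\one_{\{Y_i\ne0\}}\delta_{Y_i}.
\]
Only the branches seen in the sample contribute, so $\nu$ can be computed. By the definition of a simulation,
\[
 \|\E\nu-[y]\|_*\le\sum_{i:y_i\neq0}\E\,d(Y_{y_i},y_i).
\]
Branch $i$ is seen with probability at most $|y_i|$. Hence each $\nu(\{z\})$ has variance at most $B^2|y|$, and
\[
 \E\|\nu-\E\nu\|_*\le\sum_{z\in\cZ}|z|\,B\sqrt{|y|}\le B^3\sqrt{|y|}.
\]
Enumerate the trees with rational masses, and let $\hat y$ be the first one for which $\|\nu-[\hat y]\|_*$ is within $1$ of its infimum. Then \eqref{eq:dual} gives $d(\hat y,y)\le2\|\nu-[y]\|_*+1$.
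\end{proof}

We say that $\mathrm{Est}_j(r,\alpha,A)$ holds if some estimator $\hat x$, based on a sample of rate $r$, satisfies
\[
 \E\,d(\hat x,x)\le\alpha w(x)+A\qquad\text{for every $j$-tree }x.
\]

\begin{lemma}\label{lem:step}
Assume $\mathrm{Est}_j(r,\alpha,A)$ with $r,A\ge1$. Let $0<\delta\le1$ and $M=A/\delta^2$. Suppose that there is a $B$-sketch of $j$-trees such that, for every $x\ne0$,
\begin{equation}\label{eq:sketch}
 \E\,d(Y_x,x)\le\frac\alpha2\,w(x)+2|x|\one_{\{|x|>M\}}.
\end{equation}
Then $\mathrm{Est}_{j+1}(r+\delta,\ \alpha+6\delta,\ 2B^6/\delta)$ holds.
\end{lemma}

\begin{proof}
Let $x$ be a $(j+1)$-tree. Take a pilot sample of rate $\theta=\delta/A\le\delta$, and mark the branches that it meets. Then take an independent sample of rate $r$. We apply the given estimator to each marked branch, apply Lemma~\ref{lem:pool} to the tree formed by the unmarked branches, and put the resulting branches side by side. Conditioning on the pilot and using \eqref{eq:matching}, the expected error is at most
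\[
 \alpha w(x)+A\sum_i\big(1-e^{-\theta|x_i|}\big)+4\sum_{i:|x_i|>M}|x_i|e^{-\theta|x_i|}+2B^3\sqrt{|x|}+1.
\]
The second term is at most $\delta|x|$. The third is at most $4\delta|x|$, because $e^{-\theta M}=e^{-1/\delta}\le\delta$. The fourth is at most $\delta|x|+B^6/\delta$.
\end{proof}

\subsection{Two sketches}\label{SS:sketch}

Our first sketch works at every depth, but its cost is exponential in a power of $M$.

\begin{lemma}\label{lem:crude}
Let $j\ge1$ and $M\ge\max(T,j+2)$. There is a $B$-sketch of $j$-trees satisfying \eqref{eq:sketch} with $\alpha=C\eps$ and $\log B\le CM^5$.
\end{lemma}

\begin{proof}
Let $K=\lceil M/(\eps^2\lambda)\rceil\le M^2+1$. Make one weighing $\hat m$ and $K$ draws, each with precision $\tau_0\le M$ and rate $1/(K+1)$. The total cost is at most $e^{CM^5}$. Let $\tilde m$ be $\min(\hat m,M)$ rounded down to a multiple of $\eps\lambda$. The tree $Y_x$ is obtained by putting mass $\tilde m/K$ at the result of each successful draw.

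If $m=|x|>M$, then $d(Y_x,x)\le2m$. If $0<m\le M$, then \eqref{eq:weigh} and the computation in \eqref{eq:empirical} give
\[
 \E\,d(Y_x,x)\le\E|\tilde m-m|+m\sqrt{s(x)/K}+1/\tau_0\le C\eps w(x).
\]
The term $1/\tau_0$ accounts for failures, and we used $m\sqrt{s(x)/K}\le\eps\sqrt{m\lambda s(x)}$.

To count the outputs, list the drawn leaves in lexicographic order. Up to relabelling, they are determined by the values of $\wedge$ between consecutive terms; this is the finite case of the comb encoding of \cite{LUB,FLS}. So there are at most $(M^2+1)(j+2)^K$ outputs, all of mass at most $M$.
\end{proof}

For $1$-trees the dependence on $M$ can be made polynomial, with a cost that is only exponential in $1/\lambda$. This is why the second level causes no loss in Theorem~\ref{th:main}.

\begin{lemma}\label{lem:fine}
Let $j\in\{0,1\}$ and $M\ge2$. There is a $B$-sketch of $j$-trees satisfying \eqref{eq:sketch} with $\alpha=C\eps$ and $\log B\le C(\eps T+\eps^{-1}\log M)$.
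\end{lemma}

\begin{proof}
A $0$-tree can be treated as a $1$-tree with one leaf, the output being replaced by its mass. So let $x\ne0$ be a $1$-tree of mass $m$. We estimate $F_x$ scale by scale, and $\|\cdot\|$ denotes the norm of $L^1(\R_+)$. Put $a_i=256^i\eps\lambda$, and let $J\ge1$ be the first index with $a_J\ge\eps^{-2}$.

\medskip\noindent\emph{Small and large scales.}
On $[0,a_0)$ we estimate $F_x$ by $0$, with an error of at most $\eps\lambda s(x)$.

Let $a=a_J$. On $[a,\infty)$ we use $F_y$, where $y_v$ is four times the number of points at $v$ in an ordinary sample of rate $1/4$. The error is at most $\sum_v|\max(y_v,a)-\max(x_v,a)|$. If $x_v\ge a/2$, the term of index $v$ has expectation at most $2\sqrt{x_v}\le C\eps x_v$. Otherwise it is at most $2(y_v-x_v)^2/a$, whose expectation is $8x_v/a\le8\eps^2x_v$. The expected error on $[a,\infty)$ is therefore at most $C\eps m$.

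\medskip\noindent\emph{Intermediate scales.}
For $0\le i<J$, put
\[
 F_i=F_x\one_{[a_i,a_{i+1})},\qquad K_i=\lceil4^i\eps^{-2}\rceil,\qquad\tau_i=\frac{4^i}{\eps^2a_i}\ge1,
\]
which agrees with the definition of $\tau_0$. For $\xi>0$, let $\Psi_i(\xi)$ be the restriction of the function $\xi^{-1}\one_{[0,\xi)}$ to $[a_i,a_{i+1})$, and let $\Psi_i(0)=0$. If $V$ has law $x/m$, then $\E\Psi_i(x_V)=F_i/m$. For $\xi<\xi'$, the norm $\|\Psi_i(\xi)-\Psi_i(\xi')\|$ is at most $2(\xi'-\xi)/\xi'$, and it vanishes if $\xi'\le a_i$. Hence
\begin{equation}\label{eq:lip}
 \|\Psi_i(\xi)-\Psi_i(\xi')\|\le4\big|\sqrt\xi-\sqrt{\xi'}\big|/\sqrt{a_i}.
\end{equation}

Repeat the following $K_i$ times: make a draw of precision $\tau_i$ and, if it returns a leaf $V$, make a weighing $\xi$ of $x_V$ of precision $\tau_i$. Let $\hat\Psi_i$ be the average of the $K_i$ functions $\Psi_i(\xi)$, where a failure counts as $0$. There are three sources of error.
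\begin{itemize}
\item By \eqref{eq:lip}, replacing each $\xi$ by $x_V$ changes $\hat\Psi_i$ by at most $C/\sqrt{\tau_ia_i}=C\eps2^{-i}$ in expected norm.
\item After this replacement, the value of $\hat\Psi_i$ at $u$ is an average of $K_i$ independent variables in $[0,1/u]$. So the expected distance of $\hat\Psi_i$ to its mean is at most $K_i^{-1/2}\log256\le C\eps2^{-i}$.
\item This mean is $F_i/m$ times the probability of success. We have $F_i=0$ unless $m>a_i$, and in that case a draw fails with probability at most $1/(\tau_ia_i)=\eps^24^{-i}$.
\end{itemize}
Thus $\hat\Psi=\sum_{i<J}\hat\Psi_i$ satisfies $\E\|\hat\Psi-\sum_{i<J}F_i/m\|\le C\eps$, and in particular $\E\|\hat\Psi\|\le C$. Let $\hat m$ be an independent weighing of $x$ of precision $\tau_0$, and set
\[
 \hat F=\hat m\hat\Psi+F_y\one_{[a,\infty)}.
\]
Together with \eqref{eq:weigh}, the above bounds give $\E\|\hat F-F_x\|\le C\eps w(x)$.

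\medskip\noindent\emph{Rate and cost.}
We use rate $1/4$ for $\hat m$, and rate $2^{-i}/(8K_i)$ for each of the at most $2K_i$ calls at scale $i$. Including the sample used for $y$, the total rate is at most $1$. By Lemma~\ref{lem:primitives}, the logarithm of the cost is at most
\[
 C\tau_0+C\sum_{i<J}2^iK_i^2\tau_i\le\frac{C}{\eps^7\lambda}\sum_{i\ge0}\Big(\frac{2\cdot16\cdot4}{256}\Big)^i\le C\eps T.
\]

\medskip\noindent\emph{Rounding.}
Let $\cZ$ consist of the $1$-trees $z$ of mass at most $M$ whose nonzero masses have the form $a_0(1+\eps)^l$, and such that the nonzero values of $F_z$ have the form $\lceil(1+\eps)^l\rceil$, with integers $l\ge0$. Such a tree is determined by its set of masses and the set of values of $F_z$. In both sets $(1+\eps)^l\le M/a_0$. It follows that $\log\#\cZ\le C(\eps T+\eps^{-1}\log M)$.

If $m\le M$, we may round down first the masses of $x$ and then the values of its counting function. This gives $d(x,\cZ)\le2\eps m+a_0s(x)$. In all cases $d(x,\cZ)\le m$, since $0\in\cZ$. Let $Y_x$ be an element $z$ of $\cZ$ minimizing $\|F_z-\hat F\|$. By \eqref{eq:sorted},
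\[
 d(Y_x,x)\le2\|\hat F-F_x\|+d(x,\cZ),
\]
which yields \eqref{eq:sketch}. Finally, if the sample is empty, then all draws fail and $y=0$, so the output is $0$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{th:main}}

\begin{proposition}\label{prop:poisson}
There is an absolute constant $C_1\ge1$ with the following property. Put $A_1=A_2=e^{C_1T}$, and $A_{j+1}=\exp(A_j^{16})$ for $j\ge2$. Then $\mathrm{Est}_h(3,C\eps,A_h)$ holds for every $h\ge1$.
\end{proposition}

\begin{proof}
Let $\alpha_0=C\eps\ge\eps$ be large enough for Lemmas~\ref{lem:crude} and~\ref{lem:fine}. Their sketches then satisfy \eqref{eq:sketch} for every $\alpha\ge\alpha_0$. A Poisson variable estimates its mean $x$ with expected error at most $\sqrt x\le\eps x+1/\eps$, so $\mathrm{Est}_0(1,\alpha_0,1/\eps)$ holds.

Apply Lemma~\ref{lem:step} twice, with $\delta=\eps$ and the sketch of Lemma~\ref{lem:fine}. At the first step $M=\eps^{-3}$, and the new additive constant is at most $e^{C\eps T}$. At the second step $\log M\le C\eps T$, and the new additive constant is at most $e^{CT}$. Both are at most $A_2$ if $C_1$ is large.

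For $j\ge2$, apply Lemma~\ref{lem:step} with $A=A_j$, $\delta=1/A_j$ and the sketch of Lemma~\ref{lem:crude}. Here $M=A_j^3\ge\max(T,j+2)$. The new additive constant is at most $2A_j\exp(CA_j^{15})$, which is at most $A_{j+1}$ if $C_1$ is large.

The sum of all the values of $\delta$ is at most $3\eps$. So the rate never exceeds $3$, and $\alpha$ never exceeds $\alpha_0+18\eps$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Put $L=L_h(k)$, $\lambda=n/k$ and $\eps=(32C_1k/(nL))^{1/8}$. If $\eps>1/2$, then $\rho$ is bounded below and the bound $R_h\le2$ suffices. So let $\eps\le1/2$; we show that $R_h(n,k)\le C\eps$. By \eqref{eq:empirical} we may assume that $\lambda\le\eps^{-2}$.

Apply Proposition~\ref{prop:poisson} to $x=np/6$, for which $w(x)\le2n$. A sample of rate $3$ consists of a Poisson number, of mean $n/2$, of independent points with law $p$. We take them from our $n$ observations, and we output $0$ if there are not enough, which has probability at most $2/n$. We then divide by $n/6$ and normalize the mass to $1$, replacing the zero tree by an arbitrary tree of mass $1$. Normalizing at most doubles the error. Therefore
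\[
 R_h(n,k)\le C(\eps+A_h/n).
\]

It remains to bound $A_h$. We have $L=32C_1T>1$, so no truncation occurs in the definition of $L$. The numbers $b_j=A_j^{32}$ satisfy $b_1=b_2=e^L$ and $b_{j+1}=\exp(32\sqrt{b_j})\le e^{b_j}$ for $j\ge2$. Hence $b_h\le k$. On the other hand, $\eps n\ge\eps^8n\ge k/L\ge\sqrt k$. Thus $A_h\le\eps n$.
\end{proof}

\section{Secret sharing and the lower bound}\label{S:lower}

We now build two random populations that are far apart but produce almost the same samples. As before, $L=L_h(k)$ and $\rho=\min(1,k/(nL))$.

\begin{proposition}\label{prop:priors}
For all $h,n\ge1$ and $k\ge k_0$, there are two random elements $p^0,p^1$ of $\cP_h(k)$, each taking finitely many values, with the following properties.
\begin{enumerate}
\item[\rm(i)] Every value of $p^0$ is at distance at least $c\rho$ from every value of $p^1$.
\item[\rm(ii)] The total variation distance between the two resulting laws of $(V_1,\dots,V_n)$ tends to $0$ as $k\to\infty$, uniformly in $h$ and $n$.
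\end{enumerate}
\end{proposition}

This implies the lower bound in Theorem~\ref{th:main}, by Le Cam's argument. Indeed, suppose that the two sets of values are at distance at least $\delta$ for some metric. The distances from any estimator to these two sets add up to at least $\delta$. Integrating against the minimum of the two laws of the sample, we find that
\begin{equation}\label{eq:lecam}
 \text{the minimax risk for this metric is at least }(1-o(1))\,\delta/2.
\end{equation}

For a random tree $X$, let $\sP(X)$ be the law of the numbers of points at the various leaves in a sample of rate $1$ from $X$. In this section $\|\cdot\|$ is the $\ell^1$ norm on such laws. All random trees take finitely many values. Two of them are \emph{$\Delta$-separated} if every value of one is at distance at least $\Delta$ from every value of the other.

\subsection{Hiding one bit in a leaf}

Matching the moments of Poisson mixtures is the standard route to lower bounds for one level, see \cite{WY}. We need a version in which the two supports are separated.

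\begin{lemma}\label{lem:bit}
Let $D\ge1$ be an integer and $\gamma=1/(144D)$. There are $\gamma$-separated random variables $X^0,X^1$ in $[0,D/16]$, with a common mean that is at most $7\gamma$, such that $\|\sP(X^0)-\sP(X^1)\|\le2^{-D}$.
\end{lemma}

\begin{proof}
Let $\theta_j=\pi j/(3D)$ for $0\le j<6D$, and let $\Phi(\theta)=\sum_{|l|<D}(D-|l|)e^{\mathrm il\theta}$, which is real. Choose $J$ with probability proportional to $\Phi(\theta_J)^2$ and put $X=(D/16)\sin^2(\theta_J/2)$.

We have $(-1)^j=e^{3\mathrm iD\theta_j}$, and $\sum_je^{\mathrm il\theta_j}=0$ for $0<|l|<6D$. For $0\le i\le D$, the trigonometric polynomial $\Phi(\theta)^2\sin^{2i}(\theta/2)$ has degree less than $3D$. Hence $\E[(-1)^JX^i]=0$. Let $X^0$ and $X^1$ be $X$ conditioned on $J$ being even and odd respectively. They have the same moments up to order $D$.

The polynomial $(1-e^{\mathrm i\theta})\Phi(\theta)$ has $2D$ nonzero coefficients, all equal to $\pm1$. Also $\sum_{|l|<D}(D-|l|)^2\ge2D^3/3$. Parseval's identity gives
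\[
 \E X\le\frac D{16}\cdot\frac{2D/4}{2D^3/3}=\frac3{64D}\le7\gamma.
\]
The sequence $\sin^2(\theta_j/2)$ is invariant under $j\mapsto6D-j$. On $0\le j\le3D$ it increases by steps of at least $\sin^2(\pi/(6D))\ge1/(9D^2)$. This proves the separation.

Finally, the Poisson law of mean $u$ equals $\sum_{i\ge0}u^i(\delta_1-\delta_0)^{*i}/i!$. Therefore
\[
 \|\sP(X^0)-\sP(X^1)\|\le\sum_{i>D}\frac{(D/8)^i}{i!}\le\sum_{i>D}(e/8)^i\le2^{-D}.\qedhere
\]
\end{proof}

\subsection{Sharing a secret among the branches}

Suppose that each branch of a tree hides one symbol. If any few of these symbols are independent and uniform, then the joint law of the symbols is hidden much better than each of them.

Let $\F$ be a finite field. Suppose we are given random $j$-trees $X^{a,b}$, for $a\in[r]$ and $b\in\F$. For a random word $\omega\in\F^r$, let $X^\omega$ be the $(j+1)$-tree with $r$ branches which, given $\omega$, are independent and distributed as $X^{a,\omega_a}$, $a\in[r]$. We write $\Ham$ for the Hamming distance.

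\begin{lemma}\label{lem:glue}
Assume that the trees $X^{a,b}$ are pairwise $\Delta$-separated and that $\|\sP(X^{a,b})-\sP(X^{a,0})\|\le\eta$ for all $a,b$. Let $\omega,\omega'$ be two random words.
\begin{enumerate}
\item[\rm(i)] If all values of $\omega$ are at Hamming distance at least $t$ from all values of $\omega'$, then $X^\omega$ and $X^{\omega'}$ are $t\Delta$-separated.
\item[\rm(ii)] If in each of the two words any $u$ coordinates are independent and uniform, and if $r\eta\le u/12$, then $\|\sP(X^\omega)-\sP(X^{\omega'})\|\le4^{-u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\omega_a\ne\omega'_a$, then branch $a$ of $X^\omega$ is at distance at least $\Delta$ from each of the $r$ branches of $X^{\omega'}$. So (i) follows from \eqref{eq:matching}.

For (ii), write $\sP(X^{a,b})=\sP(X^{a,0})+Q_{a,b}$ with $\|Q_{a,b}\|\le\eta$, and expand
\[
 \sP(X^\omega)=\E\bigotimes_{a\le r}\big(\sP(X^{a,0})+Q_{a,\omega_a}\big).
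\]
The terms with at most $u$ factors $Q$ have the same expectation for $\omega$ and $\omega'$. The other terms contribute at most
\[
 2\sum_{i>u}\binom ri\eta^i\le2\sum_{i>u}(er\eta/u)^i\le2\sum_{i>u}4^{-i}\le4^{-u}.\qedhere
\]
\end{proof}

Suitable words are provided by secret sharing schemes. We use the construction from random linear codes (see \cite{CCGHV}) once, and the ramp version \cite{BM} of Shamir's scheme \cite{Shamir} at all later steps. The integer $D$ is fixed for now.

\begin{definition}
A \emph{family} of depth $j$, order $u$ and separation $\Delta$ is a collection of $4^u$ random $j$-trees with the same mean mass, such that any two members $X,X'$ are $\Delta$-separated and satisfy $\|\sP(X)-\sP(X')\|\le4^{-u}$. It has \emph{overhead} $K$ if all members have mean mass at most $K\Delta$ and size at most $KD\Delta$.
\end{definition}

\begin{lemma}\label{lem:start}
For every large $D$ there is a family of depth $2$ and overhead $1152$ whose order is a power of two and is at least $e^{D/40}$. Its separation and the masses of all its leaves are at most $e^D$.
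\end{lemma}

\begin{proof}
We first build many separated $1$-trees, each carrying a visible name and a hidden bit. Put
\[
 \ell=\lfloor D/4\rfloor,\qquad q=36\,\ell\,2^\ell D^2,\qquad\Delta_1=q\gamma=\ell\,2^\ell D/4.
\]
For $a\in\{0,1\}^\ell$ and $b\in\F_2$, the $1$-tree $X^{a,b}$ has $q$ leaves whose masses are independent copies of the variable $X^b$ of Lemma~\ref{lem:bit}. In addition, for each $1\le i\le\ell$, it has $2^{\ell-i}$ leaves of mass $2^i(1+a_i)D$.

These $\ell+1$ groups of leaves are ranked in the same order for all $a$ and $b$. By monotone matching, the distance between values of $X^{a,b}$ and $X^{a',b'}$ is at least
\[
 2^\ell D\Ham(a,a')+q\gamma\one_{\{b\ne b'\}}.
\]
The mean mass of $X^{a,b}$ does not depend on $b$ and is at most $7q\gamma+2\ell2^\ell D=15\Delta_1$. Its size is at most $2q=288D\Delta_1$. Moreover
\[
 \|\sP(X^{a,0})-\sP(X^{a,1})\|\le q2^{-D}\le1/1200
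\]
for large $D$.

By Hoeffding's inequality, a Hamming ball of radius $\ell/4$ covers at most a fraction $e^{-\ell/8}$ of $\{0,1\}^\ell$. A greedy choice thus gives at least $e^{\ell/8}$ names $a$ at mutual distances at least $\ell/4$. Let $u$ be the largest power of two with $100u\le e^{\ell/8}$, and keep $r=100u$ of these names. The corresponding trees $X^{a,b}$ are pairwise $\Delta_1$-separated.

Next, there is a $12u\times100u$ matrix over $\F_2$ such that:
\begin{itemize}
\item every nontrivial combination of rows has at least $25u$ nonzero entries;
\item in the submatrix formed by the first $10u$ rows, any $u$ columns are linearly independent.
\end{itemize}
Indeed, for a uniform matrix these properties fail with probabilities at most $2^{12u}e^{-100u/8}$ and $(100e)^u2^{-10u}$, whose sum is less than $1$.

Fix the coefficients of the last $2u$ rows, choose those of the first $10u$ rows uniformly, and let $\omega$ be the resulting combination. This defines $4^u$ random words, and in each of them any $u$ coordinates are independent and uniform. By Lemma~\ref{lem:glue}, the trees $X^\omega$ form a family of order $u$ and separation $25u\Delta_1$. Its overhead is $4\cdot288=1152$. The other bounds hold for large $D$ by the choice of $\ell$ and $u$.
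\end{proof}

\begin{lemma}\label{lem:amplify}
Suppose that there is a family of depth $j$, order $u$, separation $\Delta$ and overhead $K$. Let $u'$ be a power of two with $4\le u'\le2^{u/2}$. Then there is a family of depth $j+1$, order $u'$, separation $(u'^2-2u')\Delta$ and overhead $K/(1-2/u')$, which uses no new leaf masses.
\end{lemma}

\begin{proof}
Let $\F$ be the field with $r=u'^2$ elements. Since $r^2\le4^u$, we can index $r^2$ members of the given family by the pairs $(a,b)\in\F^2$.

Consider the polynomials over $\F$ of degree less than $2u'$. Fix the $u'$ highest coefficients, choose the $u'$ lowest ones uniformly, and let $\omega_a$ be the value at $a$. By interpolation, any $u'$ coordinates of $\omega$ are independent and uniform. Different choices of the highest coefficients give words at Hamming distance at least $r-2u'$. There are $r^{u'}\ge4^{u'}$ such choices, and we keep $4^{u'}$ of them.

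Lemma~\ref{lem:glue} applies with $\eta=4^{-u}\le r^{-2}$. The mean mass and the bound on the size are multiplied by $r$, and the separation by $r-2u'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:priors}}

\begin{lemma}\label{lem:pair}
There is an absolute constant $C_2$ such that, for all $h\ge1$ and $k\ge k_0$, there are $\Delta>0$ and two $\Delta$-separated random $(h-1)$-trees $X^0,X^1$ with the following properties.
\begin{enumerate}
\item[\rm(i)] They have a common mean mass, at most $C_2\Delta$, and size at most $C_2L\Delta$.
\item[\rm(ii)] Both $\Delta$ and their masses are at most $(\log k)^{C_2}$.
\item[\rm(iii)] $\|\sP(X^0)-\sP(X^1)\|\le k^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tree can be regarded as the only branch of a deeper tree, and this preserves distances. It is therefore enough to find such a pair of depth at most $h-1$. If $h\le2$, we use Lemma~\ref{lem:bit} with $D=\lceil2\log_2k\rceil$.

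Let $h\ge3$. Take $D=\lceil CL\rceil$, with $C$ so large that Lemma~\ref{lem:start} gives a family of depth $2$ and order $u_2\ge8e^L>16$. Let $u_*$ be the least power of two with $u_*\ge\log_2k$. As long as $u_j<u_*$, apply Lemma~\ref{lem:amplify} with
\[
 u_{j+1}=\min(2^{u_j/2},u_*).
\]
For $u\ge16$ we have $2^{u/2}\ge\max(u^2,8e^{u/8})$. So as long as $u_j<u_*$, we have $u_j\ge8\exp^{(j-1)}(L)$. For $j=h-1$ this would give $u_j\ge8\log k>u_*$. Hence the construction stops at depth at most $h-1$. We let $X^0,X^1$ be two members of the last family, so that (iii) holds.

The $u_j$ are increasing powers of two, so $\prod_j(1-2/u_j)\ge1/2$. The last family thus has overhead $2304$, which gives (i).

We have $u_{j+1}\ge u_j^2$ except possibly at the last step, so $\Delta\le e^Du_*^6$. Since $L\le\Log\Log k$, we also have $e^D\le(\log k)^C$. The masses are at most $e^D$ times the sizes, and (ii) follows.
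\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:priors}]
Put
\[
 N=\Big\lfloor\frac{k-1}{C_2L\Delta}\Big\rfloor,\qquad t=2\max(n,k/L).
\]
Note that $N\le k$, since the trees of Lemma~\ref{lem:pair} are not both zero. Let $Y^b$ be the $h$-tree whose first $N$ branches are independent copies of $X^b$, and which has one more branch, consisting of a single leaf of mass $t$. Its size is at most $k$. The trees $Y^0$ and $Y^1$ have the same mean mass $\mu$, and $t\le\mu\le t+k/L\le2t$.

By \eqref{eq:dual}, the common last branch does not affect distances. By \eqref{eq:matching}, $Y^0$ and $Y^1$ are therefore $N\Delta$-separated. For large $k$ we have $N\Delta\ge c_1k/L$, where $c_1=1/(2C_2)$.

The variance of $|Y^b|$ is at most $(\log k)^{C_2}k/L$, and $L\le\log k$. By Chebyshev's inequality, the event
\[
 \big||Y^b|-\mu\big|\le\frac{c_1k}{4L}
\]
has probability $1-o(1)$, uniformly in $h$ and $n$. Let $p^b$ be $Y^b/|Y^b|$ conditioned on this event. It is within $c_1k/(4L\mu)$ of $Y^b/\mu$. Hence the values of $p^0$ and $p^1$ are at distance at least $c_1k/(2L\mu)\ge c_1\rho/8$, which is (i).

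We have $\|\sP(Y^0)-\sP(Y^1)\|\le Nk^{-2}\le1/k$. A sample of rate $1$ from $Y^b$ has at least $n$ points, except with probability at most $4/t\le2L/k$. Given $Y^b$ and the number of points, $n$ of them chosen in uniformly random order are i.i.d.\ with law $Y^b/|Y^b|$. Finally, the conditioning changes each law by $o(1)$ in total variation. This proves (ii).
\end{proof}

\section{Ultrametric spaces and extrapolation}\label{S:ultra}

We pass from trees to ultrametric spaces by discretizing the distances. The depth will grow with $k$, so we rely on the fact that the previous bounds are uniform in $h$.

\subsection{Proof of Theorem~\ref{th:GP}}

The \emph{distortion} of a relation between two finite metric spaces is the largest difference between the distance of two points of the first space and the distance of two points related to them. We use the following standard description, which follows from Strassen's theorem (see \cite{Lohr}): for finite spaces, $d_{\GP}$ is the infimum of the $\eps>0$ for which some coupling of the two measures gives mass at least $1-\eps$ to a relation of distortion at most $2\eps$.

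\begin{proof}[Proof of Theorem~\ref{th:GP}]
\emph{Lower bound.}
For $p\in\cP_h(k)$, let $U(p)$ be the support of $p$, with the measure $p$ and the ultrametric $1-(v\wedge v')/h$. Suppose that $d_{\GP}(U(p),U(p'))<\eps<1/(2h)$. The corresponding relation has distortion less than $1/h$, so it preserves $\wedge$. It is then a bijection between two finite sets of leaves, and it extends to a relabelling. Since it has mass at least $1-\eps$ under a coupling, $d(p,p')\le2\eps$. Therefore
\[
 d_{\GP}(U(p),U(p'))\ge\tfrac12\min\big(1/h,\ d(p,p')\big).
\]

Take $h=H+2$. Then $\log^*L_h(k)=\max(0,\log^*(k/n)-1)$, so $L_h(k)\le k/n$ and $\rho=1$. Proposition~\ref{prop:priors} and \eqref{eq:lecam} give
\[
 R_{\GP}(n,k)\ge\frac{1-o(1)}4\min\Big(\frac1{H+2},\,c\Big),
\]
where $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $n$. Since $H\le\log^*k$, both lower bounds follow.

\medskip\noindent\emph{Upper bound.}
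Let $h\ge2$, $\eps=1/(4h+2)$ and $t_j=1-4j\eps$, so that $t_0=1$ and $t_h=2\eps$. The closed balls of $U$ of radii $t_1,\dots,t_h$ form a nested partition, which defines a tree $p\in\cP_h(k)$. The observed distances determine the nested partition of a sample from $p$. Let $\hat p$ be the estimator of Theorem~\ref{th:main}. We define $\hat U$ as the support of $\hat p$, with the measure $\hat p$ and the ultrametric $t_{v\wedge v'}-2\eps$.

If two points of $U$ lie in leaves $v$ and $v'$, then their distance is within $2\eps$ of $t_{v\wedge v'}-2\eps$. An optimal relabelling thus gives a relation between $U$ and $\hat U$ of distortion at most $2\eps$. Under a suitable coupling it has mass at least $1-d(\hat p,p)/2$. Hence
\[
 R_{\GP}(n,k)\le\frac1{4h+2}+C\Big(\frac k{nL_h(k)}\Big)^{1/8}.
\]

For large $H$, take $i=\lceil\sqrt H\rceil$ and $h=H-i$. Then $\log^*L_h(k)=\log^*(k/n)+i+1$. It follows that $L_h(k)\ge\exp^{(i)}(k/n)\ge2^ik/n$. The second term above is thus at most $C2^{-i/8}=o(1/H)$, while the first is $(1+o(1))/(4H)$.
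\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:horizon} and~\ref{cor:coalescent}}

Let $E_{\GP}(n,m)$ be the minimax prediction error in Corollary~\ref{cor:coalescent}. Both corollaries rest on the usual comparison between sampling with and without replacement.

\begin{lemma}\label{lem:compare}
For all $m\ge n$ and $k\ge1$,
\[
 R_h(n,k)-\sqrt{k/m}\le E_h(n,m)\le R_h(n,m).
\]
The same inequalities hold for $R_{\GP}$ and $E_{\GP}$.
\end{lemma}

\begin{proof}
An infinite sample from $p\in\cP_h(k)$ is an exchangeable nested partition, and $\E\,d(p^m,p)\le\sqrt{k/m}$ by \eqref{eq:empirical}. A predictor of $p^m$ is thus an estimator of $p$, which gives the first inequality.

For the second, let $I_1,\dots,I_n$ be i.i.d.\ uniform on $[m]$ and independent of $\Pi$. Given the restriction of $\Pi$ to $[m]$, the individuals $I_1,\dots,I_n$ form an i.i.d.\ sample from $p^m$. Renumber their distinct values $1,2,\dots$ in order of first appearance, and call the result $J_1,\dots,J_n$. By exchangeability, replacing $(I_i)$ by $(J_i)$ does not change the joint law of the induced nested partition and of $p^m$ up to relabelling. All the $J_i$ belong to $[n]$. So any estimator of $p^m$ based on $n$ i.i.d.\ samples can be run from the restriction of $\Pi$ to $[n]$.

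The proof for ultrametric spaces is the same, since the Prokhorov distance is at most the total variation distance.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horizon}]
The upper bound follows from Lemma~\ref{lem:compare} and Theorem~\ref{th:main}, since $L_h(m)\ge L_h(n)$. For the lower bound, take $k=\lceil nL_h(n)\rceil\le n^2$. Then $L_h(k)\le2L_h(n)$, so $\rho\ge1/2$ and $R_h(n,k)$ is bounded below by an absolute constant. If $m\ge CnL_h(n)$ with $C$ large, then $\sqrt{k/m}$ is at most half of this constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coalescent}]
If $m/n\le\Log^{(j)}n$, then $\log^*m-\log^*(m/n)\ge\min(j,\log^*n)$. Under the stated condition, this difference therefore tends to infinity. Theorem~\ref{th:GP} then gives $E_{\GP}(n,m)\le R_{\GP}(n,m)\to0$.

Conversely, suppose that for some $j$ the ratio $m/(n\Log^{(j)}n)$ is bounded away from $0$ along a subsequence. Take $k=\lceil n\Log^{(j+1)}n\rceil$, so that $k/m\to0$ along this subsequence. We have $\log^*k\le\log^*n+1$ and $\log^*(k/n)\ge\log^*n-j-1$. Thus $H\le j+2$, and Lemma~\ref{lem:compare} and Theorem~\ref{th:GP} give $E_{\GP}(n,m)\ge c/(j+3)-o(1)$ along the subsequence.
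\end{proof}

\end{document}
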